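\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title{Rainbow Sets of Countable Order Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{gp}{General Problem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\rb}[3]{\rightarrow^{\mathrm{poly}}(#1)^{#2}_{#3\text{-}\mathrm{bdd}}}
\newcommand{\nrb}[3]{\not\rightarrow^{\mathrm{poly}}(#1)^{#2}_{#3\text{-}\mathrm{bdd}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\begin{abstract}
We prove that if the triples of countable ordinals are colored with a finite bound on the number of times a color is used, then there are sets of every countable order type on which no color is repeated. This solves a problem of Zhang. We also settle all higher dimensions. For quadruples the order types that can be guaranteed are exactly those up to and including $\omega^\omega$, and from dimension five on they are exactly those below $\omega^\omega$.
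\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper determines how much of the Baumgartner--Hajnal theorem extends to higher dimensions when one looks for rainbow sets instead of monochromatic ones.
A coloring of $n$-element sets is \emph{$k$-bounded} if it uses no color more than $k$ times, and a set is \emph{rainbow} if its $n$-element subsets all have different colors.
Galvin observed that an ordinary partition relation for $k$ colors implies the corresponding rainbow relation for $k$-bounded colorings (see \cite{ACS}).
The theorem of Baumgartner and Hajnal~\cite{BH} says that $\omega_1\rightarrow(\alpha)^2_k$ for all countable $\alpha$ and finite $k$. It therefore gives rainbow sets of every countable order type for $k$-bounded colorings of $[\omega_1]^2$.
For triples this argument stops at $\omega+1$, because $\omega_1\not\rightarrow(\omega+2)^3_2$ (see \cite{HL}).
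Zhang~\cite[Section 5]{Zhang} noted that $k$-bounded colorings of $[\omega_1]^3$ nevertheless have rainbow sets of type $\omega+m$ for every finite $m$, and he raised the problem of the larger countable order types.
We show that all of them can be obtained.
We also show that dimension three is the last in which this happens, and we find the exact bound in every higher dimension.
All of these results are theorems of ZFC.

The proofs have a common plan.
We arrange a set of ordinals as the leaves of a well-founded tree, put an ultrafilter on the successors of each inner node, and take limits of colorings along these ultrafilters in all possible orders.
If each tuple of nodes has a bounded number of limit colors, then a rainbow set can be selected one node at a time.
For trees of finite height such a bound is automatic.
For trees of infinite rank it may fail, since two branches can alternate arbitrarily often, and this is the source of our counterexamples.
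The main work is to find trees inside $\omega_1$ on which the alternation has no effect.
As in \cite{BH}, we do this under Martin's Axiom and then remove the axiom by absoluteness.
The final selection is a recursion along a tree, of the kind used by Raghavan and Todorcevic~\cite{RT} to build topological copies of the rationals.
The results are stated precisely, and compared with earlier work, in Sections \ref{sec:calculus} and \ref{sec:higher}.

\section{Rainbow partition calculus}\label{sec:calculus}
We begin with triples, using the notation of \cite{ACS,Zhang}.

\begin{Def}
Let $\theta$ and $\alpha$ be ordinals, and let $n,k\geq1$ be natural numbers. The relation
\[
\theta\rb{\alpha}{n}{k}
\]
means that for every function $f$ on $[\theta]^n$ which takes each value at most $k$ times, there is $Y\subseteq\theta$ of order type $\alpha$ such that $f$ is one-to-one on $[Y]^n$.
\end{Def}

\begin{Theorem}\label{thm:triples}
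$\omega_1\rb{\alpha}{3}{k}$ for every $\alpha<\omega_1$ and every finite $k$.
\end{Theorem}

The ordinal $\omega_1$ cannot be lowered here, even if the replacement is allowed to depend on $\alpha$. We prove this in Section \ref{sec:higher}.

\begin{Theorem}\label{thm:countable}
$\beta\nrb{\omega^\omega}{3}{2}$ for every $\beta<\omega_1$.
\end{Theorem}

\begin{Cor}
The following are equivalent for an ordinal $\theta$:
\begin{enumerate}
\item[(a)] $\theta$ is uncountable;
\item[(b)] $\theta\rb{\omega^\omega}{3}{2}$;
\item[(c)] $\theta\rb{\alpha}{3}{k}$ for all countable $\alpha$ and finite $k$.
\end{enumerate}
\end{Cor}

The restriction to countable $\alpha$ is also necessary.
For pairs, the relation $\omega_1\rb{\omega_1}{2}{2}$ is consistent by Todorcevic~\cite{T83}.
For triples it is refuted by his theorem $\omega_1\not\rightarrow[\omega_1]^2_{\omega_1}$ from \cite{T87}.
Indeed, let $g:[\omega_1]^2\rightarrow[\omega_1]^2$ take all values on every uncountable set, and give $\{y,x,x'\}$ and $\{y',x,x'\}$ the same color whenever $y<y'<x<x'$ and $g(\{x,x'\})=\{y,y'\}$.

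The ordinal $\omega^\omega$ is a familiar threshold in Ramsey theory.
Ma\v{s}ulovi\'c and \v{S}obot~\cite{MS} proved that a countable ordinal has finite big Ramsey degrees if and only if it is less than $\omega^\omega$.
Dobrinen, Laflamme and Sauer~\cite{DLS} derived rainbow theorems for the rationals and the Rado graph from the finiteness of their canonical partitions.
Below $\omega^\omega$ our argument is of this same kind, and it is short.
From $\omega^\omega$ on, Theorem \ref{thm:countable} shows that the uncountability of $\omega_1$ has to be used.

\section{Rainbow sets in higher dimensions}\label{sec:higher}
Theorem \ref{thm:triples} leads to the following question.

\begin{gp}
For each $n$, find the countable ordinals $\alpha$ such that $\omega_1\rb{\alpha}{n}{k}$.
\end{gp}

Our main theorem answers it completely. The answer does not depend on $k\geq 2$.

\begin{Theorem}\label{thm:main}
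Let $n\geq1$ and $k\geq2$ be finite and let $\alpha<\omega_1$. Then $\omega_1\rb{\alpha}{n}{k}$ if and only if one of the following holds:
\begin{enumerate}
\item $n\leq3$;
\item $n=4$ and $\alpha\leq\omega^\omega$;
\item $n\geq5$ and $\alpha<\omega^\omega$.
\end{enumerate}
\end{Theorem}

We prove the negative half at once.
It uses the oscillation of finite sets of integers, an idea that goes back to Baumgartner~\cite{B86} and was developed by Todorcevic~\cite{T98}.
Raising the dimension by letting a larger ordinal enumerate its predecessors is a classical device, which was applied to Baumgartner's coloring in \cite{RT2}.
Throughout the paper, a \emph{limit point} of a set $A$ of ordinals is the supremum of a strictly increasing $\omega$-sequence from $A$. It need not belong to $A$.

\begin{Def}
For each $\beta<\omega_1$ fix an injection $e_\beta:\beta+1\rightarrow\omega$. For $\xi\leq\beta$ put
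\[
s_\beta(\xi)=\Bigl\{\min_{\xi\leq\zeta\leq\eta}e_\beta(\zeta):\xi\leq\eta\leq\beta\Bigr\}.
\]
This is a finite set with maximum $e_\beta(\xi)$.
For $x,x'<\beta$, list $s_\beta(x)\mathbin{\triangle}s_\beta(x')$ in increasing order. Let $\osc_\beta(x,x')$ be the number of maximal runs of consecutive terms that come from the same one of the two sets.
\end{Def}

\begin{Lemma}\label{lem:osc}
Let $1\leq m<\omega$ and $N<\omega$. If $A\subseteq\beta<\omega_1$ has order type at least $\omega^m$, then there are distinct $x,x'\in A$ with $e_\beta(x),e_\beta(x')>N$ and $\osc_\beta(x,x')=2m$.
\end{Lemma}
\begin{proof}
Suppose that $\lambda\leq\beta$ is a limit ordinal and $e_\beta(\lambda)\leq K<\omega$.
For all large enough $\xi<\lambda$, the values of $e_\beta$ on $[\xi,\lambda)$ exceed $K$. For these $\xi$ we have $s_\beta(\xi)=s_\beta(\lambda)\cup u$, where $u$ is nonempty and $\min u>K$.

Let $A^{(0)}=A$, and let $A^{(i+1)}$ be the set of limit points of $A^{(i)}$.
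The assumption on the order type gives a point $x_0=x_0'\in A^{(m)}$.
Choose $x_1,x_1',\dots,x_m,x_m'$ in this order, with $x_i,x_i'\in A^{(m-i)}$.
By the first paragraph we can arrange that $s_\beta(x_i)=s_\beta(x_{i-1})\cup u_i$ and $s_\beta(x_i')=s_\beta(x_{i-1}')\cup u_i'$, where each new set $u_i$ or $u_i'$ is nonempty and lies above $N$ and above all integers used before it.
Then $x_m$ and $x_m'$ are as required.
\end{proof}

\begin{Theorem}\label{thm:negative}
$\omega_1\nrb{\omega^\omega+1}{4}{2}$, and $\omega_1\nrb{\omega^\omega}{n}{2}$ for all $n\geq5$.
\end{Theorem}
\begin{proof}[Proof of Theorems \ref{thm:countable} and \ref{thm:negative}]
In each case we declare certain pairs of sets to be partners, so that no set has two partners. Giving partners the same color, and repeating no other color, defines a $2$-bounded coloring.
Let $\langle p_m:1\leq m<\omega\rangle$ list $[\omega]^2$.

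Fix $\beta<\omega_1$. Triples $\{y,x,x'\}$ and $\{y',x,x'\}$ from $\beta$ are partners if, for some $m$,
\[
\osc_\beta(x,x')=2m,\qquad \{e_\beta(y),e_\beta(y')\}=p_m,\qquad e_\beta(x),e_\beta(x')>\max p_m.
\]
Either triple determines $\{x,x'\}$ as its two elements with the largest $e_\beta$-values. Hence it determines $m$ and its partner.
Let $A\subseteq\beta$ have type $\omega^\omega$. Take distinct $y,y'\in A$, and find $m$ with $p_m=\{e_\beta(y),e_\beta(y')\}$. Lemma \ref{lem:osc} now gives two partners inside $A$.
This proves Theorem \ref{thm:countable}.

For $n=4$, make $s\cup\{\beta\}$ and $s'\cup\{\beta\}$ partners whenever $s$ and $s'$ are partners in $[\beta]^3$.
A set of type $\omega^\omega+1$ contains two partners, by the preceding paragraph applied to its maximum $\beta$.

For $n\geq5$, make $\{y,\gamma,x,x',\beta\}\cup z$ and $\{y',\gamma,x,x',\beta\}\cup z$ partners if $y,y'<\gamma<x<x'<\beta$, the set $z$ consists of $n-5$ ordinals above $\beta$, and for some $m$,
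\[
\osc_\beta(x,x')=2m\quad\text{and}\quad\{e_\gamma(y),e_\gamma(y')\}=p_m.
\]
The largest $n-1$ elements determine $\{y,y'\}$, so partners are unique.
Given $A$ of type $\omega^\omega$, let $y<y'<\gamma$ be its first three elements. These determine $m$.
Choose $\beta\in A$ so that $A\cap(\gamma,\beta)$ has type at least $\omega^m$, take $x,x'$ in this set by Lemma \ref{lem:osc}, and take $z\subseteq A$ above $\beta$.
\end{proof}

\section{Notation}\label{sec:notation}
Finite sets of ordinals are identified with their increasing enumerations.
For sets of ordinals, $A<B$ means that every element of $A$ is less than every element of $B$.
A \emph{tail} of $A$ is a nonempty set of the form $A\setminus\xi$.
Every tail of a set of type $\omega^\gamma$ has type $\omega^\gamma$.
For $0<\gamma<\omega_1$ we write $\gamma_j\nearrow\gamma$ if $\langle\gamma_j:j<\omega\rangle$ is nondecreasing and $\sup_j(\gamma_j+1)=\gamma$. In that case $\sum_j\omega^{\gamma_j}=\omega^\gamma$.
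The natural sum of ordinals is denoted by $\oplus$.
The limit of a finite-valued function along an ultrafilter is the value it takes on a member of the ultrafilter.
An elementary submodel always means an elementary submodel of $H(\chi)$ for a sufficiently large regular $\chi$.

\section{Some preliminaries}\label{sec:prelim}
This section introduces the trees and limits described in the introduction, and records what we need from Martin's Axiom.

\begin{Def}
\emph{Blocks} and their supports are defined recursively.
Every $\xi<\omega_1$ is a block, called a \emph{point}, and $\supp\xi=\{\xi\}$.
A \emph{compound block} $\sigma$ consists of a set of previously defined blocks, its \emph{successors}, and an ultrafilter on this set. We require that for each successor $\tau$, almost all successors $\tau'$ satisfy $\supp\tau<\supp\tau'$. Here and below, ``almost all'' refers to the ultrafilter.
The support of $\sigma$ is the union of the supports of its successors.
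The \emph{subblocks} of $\sigma$ are $\sigma$ itself and the subblocks of its successors.

Every block has \emph{rank at least $0$}.
For $\gamma>0$, a block has \emph{rank at least $\gamma$} if it is compound and, for each $\eta<\gamma$, almost all of its successors have rank at least $\eta$.
Points have \emph{height} $0$, and a compound block has height $m+1$ if all of its successors have height $m$. We write $\hgt\sigma$ for the height when it is defined.
\end{Def}

A block of height $m$ has rank at least $m$.
If $T$ is a tail of the support of a compound block, then almost all successors have their supports inside $T$.

\begin{Def}
A \emph{$q$-coloring} is a function $d$ on $(\omega_1)^q$ with finite range which is constant on the tuples that are not strictly increasing. We call this constant the \emph{trivial color}.

Let $\vec\sigma$ be a $q$-tuple of blocks.
A \emph{move} at $\vec\sigma$ is a nonempty set $I\subseteq\{1,\dots,q\}$ of positions which are all occupied by the same compound block. It need not contain every position occupied by that block.
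For a successor $\tau$ of that block, $\vec\sigma[I/\tau]$ is obtained by putting $\tau$ in the positions in $I$.
The set of \emph{limit colors} is $L_d(\vec\sigma)=\{d(\vec\sigma)\}$ if all entries of $\vec\sigma$ are points, and otherwise
\[
L_d(\vec\sigma)=\bigcup_{I}\ \lim_\tau L_d(\vec\sigma[I/\tau]).
\]
Here $I$ ranges over the moves at $\vec\sigma$, and the limit is taken along the ultrafilter of the block that occupies $I$.
\end{Def}

The recursion is well founded, because a move lowers the natural sum of the set-theoretic ranks of the entries.

\begin{Lemma}\label{lem:basic}
Let $d$ be a $q$-coloring and $\vec\sigma=(\sigma_1,\dots,\sigma_q)$.
\begin{enumerate}
\item $L_{\varphi\circ d}(\vec\sigma)=\varphi[L_d(\vec\sigma)]$ for every function $\varphi$ on the range of $d$.
\item If $T_i$ is a tail of $\supp\sigma_i$ for each $i$, then $L_d(\vec\sigma)\subseteq d[T_1\times\dots\times T_q]$.
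\item If the $\sigma_i$ have heights with sum at most $r$, then $|L_d(\vec\sigma)|\leq2^{qr}$.
\item If $q=1$, then $|L_d(\vec\sigma)|=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
All four follow by induction along the definition.
For (2), given a move $I$, almost all $\tau$ satisfy $\supp\tau\subseteq T_i$ for every $i\in I$.
For (3), there are fewer than $2^q$ moves, and each lowers the sum of the heights.
For (4), there is at most one move.
\end{proof}

The next lemma is the absoluteness argument used in \cite{BH}.

\begin{Lemma}\label{lem:absolute}
Let $\alpha<\omega_1$. If $\omega_1\rb{\alpha}{n}{k}$ holds in a ccc forcing extension, then it holds in the ground model.
\end{Lemma}
\begin{proof}
We may assume that $\alpha$ is infinite. In the ground model, fix an enumeration $\langle\alpha_i:i<\omega\rangle$ of $\alpha$ and a $k$-bounded $f$ on $[\omega_1]^n$.
Consider the tree of order-preserving maps $\{\alpha_i:i<j\}\rightarrow\omega_1$, for $j<\omega$, whose ranges are rainbow.
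It has an infinite branch exactly when $f$ has a rainbow set of type $\alpha$, and well-foundedness is absolute.
\end{proof}

Since $\mathrm{MA}+\neg\mathrm{CH}$ can be forced by a ccc poset, we may assume it when proving positive relations. We use two standard consequences.
\begin{enumerate}
\item[(M1)] Any $\aleph_1$ functions from $\omega$ to $\omega$ are eventually dominated by a single function.
\item[(M2)] There is a nonprincipal ultrafilter $\UU$ on $\omega$ which contains a homogeneous set for every finite coloring of $[\omega]^s$, $s<\omega$, and such that for any $\aleph_1$ members of $\UU$, some member of $\UU$ is contained modulo a finite set in each of them.
\end{enumerate}
The ultrafilter in (M2) is generated by a $\subseteq^*$-decreasing sequence of length $2^{\aleph_0}$ that deals with all colorings in turn; see Booth~\cite{Booth}.

\section{Main Theorem}\label{sec:main}
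Assume $\mathrm{MA}+\neg\mathrm{CH}$ until the final proof of this section, and fix $\UU$ as in (M2).
If $\tau_0,\tau_1,\dots$ are blocks with $\supp\tau_0<\supp\tau_1<\cdots$, then $\langle\tau_j\rangle$ denotes the block with these successors and with the ultrafilter given by $\UU$ on the indices.
A block is \emph{standard} if it is a point, or has the form $\langle\tau_j\rangle$ with the $\tau_j$ standard and of equal height.
Every uncountable subset of $\omega_1$ contains the supports of standard blocks of all finite heights.

Fix $n\geq2$ and a $k$-bounded function $f$ on $[\omega_1]^n$.
We may assume that sets of the same color have the same maximum.
To arrange this, choose an increasing $\omega_1$-sequence in which each term lies above every $n$-set that shares its color with an $n$-set of earlier terms. Then identify the range of this sequence with $\omega_1$.

\begin{Def}
Let $a,b\subseteq\omega_1$ be disjoint, with $0<|a|=|b|<n$.
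Let $E_{a,b}$ be the set of increasing $(n-|a|)$-tuples $c$, disjoint from $a\cup b$, such that $f(a\cup c)=f(b\cup c)$.
An $(n-|a|)$-tuple $\vec\sigma$ of blocks \emph{links $a$ to $b$} if $1\in L_d(\vec\sigma)$, where $d$ is the characteristic function of $E_{a,b}$.
For finite $F\subseteq\omega_1$ and $0<q<n$, define a $q$-coloring by
\[
d_F(c)=\{(a,b):a,b\subseteq F\text{ and }c\in E_{a,b}\}.
\]
The value of $q$ will be clear from the context.
\end{Def}

A set $Y$ is rainbow exactly when there are no $a,b,c\subseteq Y$ with $c\in E_{a,b}$.
We have $E_{a,b}=E_{b,a}$, and $c\in E_{a,b}$ implies $\max(a\cup b)<\max c$.
If $F\subseteq F'$, then $d_F$ is a function of $d_{F'}$.
The finite bound $k$ is used in the following count.

\begin{Lemma}\label{lem:count}
Let $A\subseteq\omega_1$, and suppose that $|L_{d_F}(\vec\sigma)|\leq t$ for all finite $F\subseteq A$. Then $\vec\sigma$ links each $a\subseteq A$ to at most $kt$ sets $b\subseteq A$.
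\end{Lemma}
\begin{proof}
Suppose that $\vec\sigma$ links $a$ to distinct sets $b_1,\dots,b_N\subseteq A$, and let $F=a\cup b_1\cup\dots\cup b_N$.
By Lemma \ref{lem:basic}(1), each pair $(a,b_i)$ belongs to some member of $L_{d_F}(\vec\sigma)$.
Every such member is a value of $d_F$, so it contains fewer than $k$ pairs with first coordinate $a$. Hence $N\leq kt$.
\end{proof}

All our rainbow sets come from the next lemma.

\begin{Lemma}\label{lem:select}
Let $\gamma<\omega_1$ and let $\rho$ be a block of rank at least $\gamma$.
Suppose that every tuple of subblocks of $\rho$ links each $a\subseteq\supp\rho$ to only finitely many $b\subseteq\supp\rho$.
Then $\supp\rho$ contains a rainbow set of order type $\omega^\gamma$.
\end{Lemma}
\begin{proof}
We may assume that $\gamma>0$.
We construct finite sets $\{\rho\}=N_0\subseteq N_1\subseteq\cdots$ of subblocks of $\rho$, adding one block at each step.
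Each chosen block $\sigma$ receives a weight $w(\sigma)$ and has rank at least $w(\sigma)$. We start with $w(\rho)=\gamma$.
A \emph{task} is a pair $(\sigma,\eta)$, where $\sigma$ is a chosen compound block and $\eta<\max(w(\sigma),1)$.
Only countably many tasks arise, so we can arrange to treat each of them infinitely often.

To treat $(\sigma,\eta)$ at step $j$, choose a successor $\tau\notin N_j$ of $\sigma$ with the following properties. Give it weight $\eta$, and put $N_{j+1}=N_j\cup\{\tau\}$.
\begin{enumerate}
\item $\tau$ has rank at least $\eta$, and its support lies above the supports of the successors previously chosen for $\sigma$.
\item Suppose that $a,b$ are sets of points of $N_j$, that $\vec\sigma$ is a tuple from $N_j$ which does not link $a$ to $b$, and that $I$ is a move at $\vec\sigma$ occupied by $\sigma$. Then $\vec\sigma[I/\tau]$ does not link $a$ to $b$.
\item If $\tau$ is a point, then no tuple from $N_j$ links a set of points of $N_j$ to a subset of $\supp\rho$ that contains $\tau$.
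\end{enumerate}
Almost all successors satisfy (1).
There are finitely many instances of (2), and each holds for almost all successors by the definition of limit colors.
By hypothesis, (3) excludes only finitely many points.
So $\tau$ exists.

Let $Y$ be the set of chosen points.
By induction on the chosen block $\sigma$, the set $Y\cap\supp\sigma$ has type at least $\omega^{w(\sigma)}$.
Indeed, if $\sigma$ is compound, then for each $\eta<\max(w(\sigma),1)$ this set contains an increasing $\omega$-sequence of sets of type $\omega^\eta$.
Thus $Y$ has type at least $\omega^\gamma$.

Suppose that $a,b,c\subseteq Y$ and $c\in E_{a,b}$.
Let $y$ be the last point of $a\cup b$ to be chosen, say at step $j$. By symmetry we may assume that $y\in b$.
We claim that for every $i>j$, no tuple from $N_i\setminus\{y\}$ links $a$ to $b$.
For $i=j+1$ this follows from (3).
For the inductive step, let $\tau$ be chosen at step $i$ as a successor of $\sigma$.
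A tuple from $N_{i+1}\setminus\{y\}$ that involves $\tau$ has the form $\vec\sigma[I/\tau]$, where $\vec\sigma$ is obtained by replacing every occurrence of $\tau$ by $\sigma$.
Since $\vec\sigma$ is a tuple from $N_i\setminus\{y\}$, the claim follows from (2).
But for large $i$, the tuple $c$ comes from $N_i\setminus\{y\}$ and links $a$ to $b$. This contradiction shows that $Y$ is rainbow.
\end{proof}

\begin{Cor}\label{cor:finite}
For every $m<\omega$, the function $f$ has a rainbow set of type $\omega^m$.
\end{Cor}
\begin{proof}
By Lemmas \ref{lem:basic}(3) and \ref{lem:count}, a standard block of height $m$ satisfies the hypothesis of Lemma \ref{lem:select}.
\end{proof}

We turn to triples. From here through Theorem \ref{thm:three} we assume that $n=3$, and $d_F$ denotes the $2$-coloring defined above.
We look for countable sets on which $d_F$ converges in each variable separately.

\begin{Def}
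A \emph{section} is a function $d_F(\cdot,\beta)$, where $F\subseteq\omega_1$ is finite and $\beta<\omega_1$.
A countable set $A\subseteq\omega_1$ is \emph{tame} if for every limit point $\lambda$ of $A$, every section is constant on a tail of $A\cap\lambda$.

Let $Z<A$. We say that $A$ is \emph{convergent over $Z$} if for every limit point $\lambda$ of $A$ and every finite $F\subseteq\lambda$ there is $\delta<\omega_1$ with the following property. For each $\xi<\lambda$ and all $\beta$ in some tail of $A\cap\lambda$, the sections $d_F(\cdot,\beta)$ and $d_F(\cdot,\delta)$ agree on $(Z\cup A)\cap\xi$.
\end{Def}

Both properties pass to subsets of $A$. If $Z<A$ and both sets are tame, then so is $Z\cup A$.
A section divides a tame set into finitely many maximal intervals of constancy, since the first $\omega$ such intervals would otherwise give a limit point at which tameness fails.
Therefore \emph{the sections have only countably many restrictions to a given tame set}.

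\begin{Lemma}\label{lem:tame}
Let $\gamma<\omega_1$, let $Z$ be tame, and let $X\subseteq\omega_1$ be uncountable. There is a tame $A\subseteq X$ of type $\omega^\gamma$ such that $Z<A$ and $A$ is convergent over $Z$.
\end{Lemma}
\begin{proof}
We use induction on $\gamma$. For $\gamma=0$ take a single point. Let $\gamma>0$ and $\gamma_j\nearrow\gamma$.
Fix a countable elementary submodel $M$ containing $f,\gamma,Z$ and $X$. Fix $\delta\in X\setminus M$ and finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $M\cap\omega_1$.

We choose tame sets $A_j\in M$ with $Z<A_0<A_1<\cdots$.
Given the earlier ones, let $Z_j=Z\cup A_0\cup\dots\cup A_{j-1}$ and
\[
X_j=\{\beta\in X: d_{F_j}(\cdot,\beta)\text{ and }d_{F_j}(\cdot,\delta)\text{ agree on }Z_j\}.
\]
The restrictions of sections to $Z_j$ form a countable set which belongs to $M$, so each of them belongs to $M$.
Hence $X_j\in M$. As $\delta\in X_j\setminus M$, the set $X_j$ is uncountable.
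By the inductive hypothesis and elementarity, there is a tame $A_j\in M$ of type $\omega^{\gamma_j}$ which is contained in $X_j$, lies above $Z_j$, and is convergent over $Z_j$.

The set $A'=\bigcup_jA_j$ is convergent over $Z$.
At a limit point of some $A_j$ this follows from the choice of $A_j$.
The only other limit point is $\sup A'$, and there $\delta$ is a witness, because every finite subset of $\sup A'$ is contained in all but finitely many $F_j$.

It remains to obtain tameness at $\sup A'$.
For each $j$ fix a decreasing sequence $\langle A_{j,p}:p<\omega\rangle$ of tails of $A_j$ such that every tail contains one of them.
Each section $g$ is constant on $A_{j,p_g(j)}$ for some $p_g(j)<\omega$.
There are $\aleph_1$ sections, so by (M1) some function $p$ eventually dominates every $p_g$.
Thus each section is constant on $A_{j,p(j)}$ for all large $j$.
By (M2) there is an infinite $H\subseteq\omega$ such that, for each section, this constant is the same for all large $j\in H$.
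Then $A=\bigcup_{j\in H}A_{j,p(j)}$ is as required.
\end{proof}

Suppose that $A$ is tame and convergent over $\emptyset$. Let $F\subseteq\omega_1$ be finite and let $\lambda$ be a limit point of $A$.
Since $d_F(\cdot,\beta)=d_{F\cap\lambda}(\cdot,\beta)$ for $\beta<\lambda$, there is a section $g$ with the following property.
\begin{enumerate}
\item[$(*)$] For each $\xi<\lambda$ there is a tail $T$ of $A\cap\lambda$ such that $d_F(x,\beta)=g(x)$ for all $x\in A\cap\xi$ and $\beta\in T$.
\end{enumerate}
This lets us find homogeneous sets inside any long enough subset of $A$.

\begin{Lemma}\label{lem:homogeneous}
Let $A$ be tame and convergent over $\emptyset$, and number the colors of $d_F$ as $1,\dots,N$.
Suppose that $R\subseteq A$ has type $\omega^\nu$, where $\nu=\nu_1\oplus\dots\oplus\nu_N$.
Then for some $i$ there is a subset of $R$ of type $\omega^{\nu_i}$ all of whose increasing pairs have color $i$.
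\end{Lemma}
\begin{proof}
We use induction on $\nu$. If some $\nu_i$ is $0$, take a single point.
Otherwise $\lambda=\sup R$ is a limit point of $A$. Take $g$ as in $(*)$.
By tameness, after passing to a tail of $R$ we may assume that $g$ has a constant value $i$ on $R$.
Let $\mu_j\nearrow\nu_i$, and let $\nu^{j}<\nu$ be the natural sum obtained by replacing $\nu_i$ with $\mu_j$.
Using $(*)$, choose bounded subsets $R_0<R_1<\cdots$ of $R$ such that $R_j$ has type $\omega^{\nu^{j}}$ and all increasing pairs that meet two different $R_j$ have color $i$.
Apply the inductive hypothesis to each $R_j$.
If it ever gives a color other than $i$, we are done.
Otherwise each $R_j$ contains a set of type $\omega^{\mu_j}$ which is homogeneous in color $i$. The union of these sets is homogeneous in color $i$ and has type $\omega^{\nu_i}$.
\end{proof}

\begin{Theorem}\label{thm:three}
If $n=3$, then $f$ has a rainbow set of type $\omega^\gamma$ for every $\gamma<\omega_1$.
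\end{Theorem}
\begin{proof}
By Lemma \ref{lem:tame}, fix a tame set $A$ of type $\omega^{\omega^\gamma}$ which is convergent over $\emptyset$.
Let $F_0\subseteq F_1\subseteq\cdots$ be finite sets with union $A$.
Call a block \emph{good} if each of its compound subblocks has the form $\langle\tau_j\rangle$, where $d_{F_j}$ is constant on the increasing pairs from $\supp\tau_j$ for every $j$.

We show by induction on $\eta\leq\gamma$ that every $R\subseteq A$ of type $\omega^{\omega^\eta}$ contains the support of a good block of rank at least $\eta$.
For $\eta=0$ take a point. Let $\eta>0$ and $\eta_j\nearrow\eta$.
A natural sum of finitely many copies of $\omega^{\eta_j}+1$ is less than $\omega^\eta$.
So by Lemma \ref{lem:homogeneous}, every tail of $R$ contains a $d_{F_j}$-homogeneous set of type $\omega^{\omega^{\eta_j}+1}$. Its initial segment of type $\omega^{\omega^{\eta_j}}$ is bounded in $R$.
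We can therefore choose $R_0<R_1<\cdots$ in $R$ such that $R_j$ is $d_{F_j}$-homogeneous of type $\omega^{\omega^{\eta_j}}$.
Take a good block $\tau_j$ of rank at least $\eta_j$ supported in $R_j$. Then $\langle\tau_j\rangle$ is good and has rank at least $\eta$.

Let $\rho$ be a good block of rank at least $\gamma$ supported in $A$.
By Lemmas \ref{lem:basic}(4), \ref{lem:count} and \ref{lem:select}, it suffices to prove that $|L_{d_F}(\sigma,\tau)|\leq3$ for all subblocks $\sigma,\tau$ of $\rho$ and all finite $F\subseteq A$.

Suppose first that $\sigma\neq\tau$. Then $\supp\sigma$ and $\supp\tau$ have tails $T$ and $T'$, respectively, such that $T<T'$ or $T'<T$.
If $T'<T$, then $d_F$ is trivial on $T\times T'$.
If $T<T'$, then after shrinking $T'$ to a smaller tail there is a section $g$ with $d_F(x,\beta)=g(x)$ on $T\times T'$. This is clear when $\tau$ is a point, and follows from $(*)$ otherwise.
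By tameness, $g$ is constant on a tail of $T$.
In either case Lemma \ref{lem:basic}(2) shows that $(\sigma,\tau)$ has just one limit color.

The case where $\sigma=\tau$ is a point is clear, so suppose that $\sigma=\tau=\langle\tau_j\rangle$.
By the preceding paragraph, the move $\{1\}$ contributes one color and the move $\{2\}$ contributes only the trivial color.
For large $j$ the set $\supp\tau_j$ is $d_F$-homogeneous. So by Lemma \ref{lem:basic}(2), the move $\{1,2\}$ contributes at most one nontrivial color.
\end{proof}

The remaining positive case is $n=4$ and $\alpha=\omega^\omega$.
Here we need a block of rank at least $\omega$ whose successors have finite height, with a bound on the number of limit colors that does not grow with these heights.
We obtain the successors by deleting levels from very high standard blocks.

\begin{Def}
Let $B$ be a standard block of height $m$. Its subblocks are indexed by the sequences $v\in\omega^{\leq m}$: put $B(\emptyset)=B$, and let $B(v^\frown j)$ be the $j$th successor of $B(v)$.
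For $H\subseteq\omega$, let $B[H]=\{B(v):v\in H^m\}$.

Let $\{0,m\}\subseteq P\subseteq\{0,\dots,m\}$. The \emph{contraction} $B^P$ is the block of height $|P|-1$ obtained by keeping only the levels in $P$.
Thus its points are those of $B$, and it has one subblock for each $v$ with $|v|\in P$. If $p<p'$ are consecutive in $P$ and $|v|=p$, then the successors of the subblock at $v$ are the subblocks at $v^\frown v'$ for $v'\in\omega^{p'-p}$, and their ultrafilter is the Fubini power $\UU^{p'-p}$.
\end{Def}

A limit along $\UU^{p'-p}$ is an iterated $\UU$-limit over the indices $v_{p+1},\dots,v_{p'}$, with $v_{p+1}$ outermost. We call these indices a \emph{group} of $B^P$.
Points count as contractions, and subblocks of contractions are contractions.
The next lemma replaces the countability of the restrictions of sections to a tame set.

\begin{Lemma}\label{lem:traces}
Let $d$ be a $3$-coloring and let $C,D$ be standard blocks. There is $H\in\UU$ such that the functions $d(\cdot,\cdot,\beta)$, $\beta<\omega_1$, have only countably many restrictions to $C[H]\times D[H]$.
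\end{Lemma}
\begin{proof}
Consider functions $\varphi$ from $\omega^s$ to the range of $d$. We define by recursion on $s$ when $\varphi$ is \emph{simple on $H$}.
For $s=0$ it always is. For $s>0$ we require two things: for some $N$, the value of $\varphi$ on $(H\setminus N)^s$ depends only on the equalities and inequalities among its arguments; and every function obtained from $\varphi$ by fixing one argument is simple on $H$.

The restriction of such a $\varphi$ to $H^s$ is determined by $N$, a finite table, and the restrictions of the finitely many functions obtained by fixing one argument below $N$.
By induction on $s$, there are only countably many such restrictions.

Through the indexing of points, each $d(\cdot,\cdot,\beta)$ gives a function on $\omega^s$, where $s=\hgt C+\hgt D$.
Together with all functions obtained by fixing some arguments, these form a family of size at most $\aleph_1$. By (M2), they are all simple on a single $H\in\UU$.
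\end{proof}

Fix such a set $H(d,C,D)$ for each $d,C,D$.
Call $\beta$ and $\beta'$ \emph{$(d,C,D)$-equivalent} if they give the same restriction. This relation has countably many classes.
Fix also an ultrafilter $\VV$ on $\omega_1$ all of whose members are uncountable. Let $\Omega$ be the block of height $1$ whose successors are all the points, with ultrafilter $\VV$.
The point of the following lemma is that its bound does not depend on $h$.

\begin{Lemma}\label{lem:contract}
There is a function $t:\omega\rightarrow\omega$ with the following property.
Let $d_1,\dots,d_l$ be $3$-colorings, let $\sigma_1,\dots,\sigma_l$ be contractions, let $X\subseteq\omega_1$ be uncountable, and let $1\leq h<\omega$.
Then there is a contraction $\pi$ of height $h$, supported in $X$, such that for every $i$,
\[
|L_{d_i}(\sigma_i,\pi,\Omega)|\leq t(\hgt\sigma_i)\quad\text{and}\quad|L_{d_i}(\sigma_i,\pi,\pi)|\leq t(\hgt\sigma_i).
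\]
\end{Lemma}
\begin{proof}
Let $\sigma_i$ be a contraction of the standard block $C_i$. We may assume that $X$ lies above the supports of all the $C_i$.
Call a standard block $B$ \emph{smooth} if the following holds. Whenever $\langle\tau_j\rangle$ is a subblock of $B$, $D$ is a subblock of one of the $\tau_j$, and $C$ is a subblock of $C_i$, all but finitely many of the sets $\supp\tau_j$ lie within a single $(d_i,C,D)$-class. The class may depend on $j$.

Every uncountable set supports smooth blocks of every height $m$.
To pass from $m$ to $m+1$, choose smooth blocks $\tau_0,\tau_1,\dots$ of height $m$, each above the previous ones.
Each $\tau_j$ gives rise to countably many equivalence relations.
At each stage, work inside an uncountable set which lies in one class of each of finitely many of the relations that have arisen. Arrange that every relation is among these at all but finitely many stages. Then $\langle\tau_j\rangle$ is smooth.

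Let $B$ be smooth of height $m\geq1$ and supported in $X$.
Fix $i$, write $d,\sigma,C$ for $d_i,\sigma_i,C_i$, and let $r=\hgt\sigma$.

\smallskip\noindent\emph{Claim.}
Every nontrivial color in $L_d(\sigma,B^P,\Omega)$ belongs to $L_d(\sigma,B^Q,\Omega)$ for some $Q$ with $\{0,m\}\subseteq Q\subseteq P$ and $|Q|\leq r+4$.
The same holds with $L_d(\sigma,B^P,B^P)$ and $L_d(\sigma,B^Q,B^Q)$ in place of these sets.
\smallskip

Unwinding the definition shows that the members of $L_d(\sigma,B^P,\Omega)$ are exactly the iterated limits of
\[
d\bigl(C(u_1,u_2,\dots),\,B(v_1,\dots,v_m),\,\beta\bigr)
\]
in the admissible orders. The indices tend to $\UU$ and $\beta$ tends to $\VV$. An order of the variables, read from the outermost limit inward, is \emph{admissible} if the indices of each point occur in their natural order and no group of $\sigma$ or $B^P$ is interrupted.
Given such an order, let $Q$ consist of $0$, $m$, and all $j$ such that another variable lies between $v_j$ and $v_{j+1}$.
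Then $Q\subseteq P$, and $|Q|\leq r+3$ because $\sigma$ has $r$ groups.
The same order is admissible for $B^Q$. This proves the first assertion.

For $(\sigma,B^P,B^P)$, the second and third positions move together down to some level $p\in P$. After one of them moves alone, they are distinct at all later stages, for almost all choices of successors.
If $p=m$, or if the third position is the first to move alone, the resulting color is trivial.
The other limit colors are exactly the iterated limits of
\[
d\bigl(C(u_1,u_2,\dots),\,B(v_1,\dots,v_m),\,B(v_1,\dots,v_p,z_{p+1},\dots,z_m)\bigr)
\]
in the admissible orders in which $v_{p+1}$ precedes $z_{p+1}$.

Take such an order and fix values for the variables that precede $z_{p+1}$.
They determine subblocks $C'$ of $C$ and $D$ of $B(v_1,\dots,v_{p+1})$.
By smoothness, for all large $z_{p+1}$ the points of $B(v_1,\dots,v_p,z_{p+1})$ are $(d,C',D)$-equivalent.
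The remaining $u$- and $v$-indices may be restricted to $H(d,C',D)\in\UU$, and then the displayed expression does not depend on $z_{p+2},\dots,z_m$.
We may therefore move these variables so that they immediately follow $z_{p+1}$, without changing the iterated limit.
For the new order, let $Q$ consist of $0,p,m$ and all $j$ such that another variable lies between $v_j$ and $v_{j+1}$.
Then $Q\subseteq P$, $|Q|\leq r+4$, and the new order is admissible for $B^Q$. This proves the Claim.

Now color each $Q$ with $\{0,m\}\subseteq Q\subseteq\{0,\dots,m\}$ by the list of the sets $L_{d_i}(\sigma_i,B^Q,\Omega)$ and $L_{d_i}(\sigma_i,B^Q,B^Q)$, for $1\leq i\leq l$.
The number of possible lists is finite and does not depend on $m$ or $B$.
If $m$ is large enough, the finite Ramsey theorem gives $P\supseteq\{0,m\}$ of size $h+1$ such that the list of $Q\subseteq P$ depends only on $|Q|$.
Put $\pi=B^P$.
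When $|Q|\leq r+4$, the heights in each of the triples in the Claim have sum at most $3r+6$.
So by the Claim and Lemma \ref{lem:basic}(3), we may take $t(r)=1+(r+4)2^{9r+18}$.
\end{proof}

For $h\geq1$, let $S_h$ be the set of contractions of height $h$ supported in $\omega_1\setminus\{0\}$.
Choose an ultrafilter $\WW_h$ on $S_h$ such that each of the following requirements holds for $\WW_h$-almost all $\pi$:
\begin{enumerate}
\item[(W1)] for a given $V\in\VV$, $\supp\pi\subseteq V$;
\item[(W2)] for a given partition of $\omega_1$ into countably many classes, $\supp\pi$ lies in one class;
\item[(W3)] for a given $3$-coloring $d$ and contraction $\sigma$, the sets $L_d(\sigma,\pi,\Omega)$ and $L_d(\sigma,\pi,\pi)$ have at most $t(\hgt\sigma)$ elements each.
\end{enumerate}
Such an ultrafilter exists because, by Lemma \ref{lem:contract}, any finitely many of these requirements can be met together.
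Let $\WW$ consist of the sets $W\subseteq\bigcup_hS_h$ with $\{h:W\cap S_h\in\WW_h\}\in\UU$.
Then $\WW$ is an ultrafilter which also satisfies (W1)--(W3).
By (W1), the set $\bigcup_hS_h$ with the ultrafilter $\WW$ is a block. We call it $\rho$.

\begin{Lemma}\label{lem:root}
There is a function $t':\omega\rightarrow\omega$ with the following property.
Let $q\leq3$, and let $\vec\sigma\neq(\rho,\rho,\rho)$ be a $q$-tuple each of whose entries is either $\rho$ or a contraction of height at most $r$ supported in $\omega_1\setminus\{0\}$.
Then $|L_d(\vec\sigma)|\leq t'(r)$ for every $q$-coloring $d$.
\end{Lemma}
\begin{proof}
We first treat $q=3$, where we allow the point $0$ as well.
If $\rho$ does not occur, use Lemma \ref{lem:basic}(3).
If $\rho$ occurs before a contraction, then by Lemma \ref{lem:basic}(2) the only limit color is trivial.

Next we show that for contractions $\sigma$ and $\tau$,
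\begin{equation}\label{eq:omega}
L_d(\sigma,\tau,\rho)=L_d(\sigma,\tau,\Omega).
\end{equation}
We use induction on $\hgt\sigma+\hgt\tau$. By the inductive hypothesis, the moves other than $\{3\}$ contribute the same colors to both sides.
Let $\sigma$ and $\tau$ be contractions of $C$ and $D$, and choose $V\in\VV$ on which $\beta\mapsto L_d(\sigma,\tau,\beta)$ is constant.
For $\WW$-almost all $\pi$, the support of $\pi$ lies above those of $\sigma$ and $\tau$, inside $V$, and inside one $(d,C,D)$-class.
In computing $L_d(\sigma,\tau,\pi)$ we may restrict all indices of $C$ and $D$ to $H(d,C,D)$. On the points so reached, $d$ does not depend on its third argument in $\supp\pi$.
Hence $L_d(\sigma,\tau,\pi)=L_d(\sigma,\tau,\beta)$ for every $\beta\in\supp\pi$.
So the move $\{3\}$ also contributes the same colors to both sides.
This proves \eqref{eq:omega}, and Lemma \ref{lem:basic}(3) bounds its right-hand side.

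For $(\sigma,\rho,\rho)$ we obtain a bound by induction on $\hgt\sigma$.
The inductive hypothesis covers the move $\{1\}$.
The move $\{2\}$ contributes at most $t(\hgt\sigma)$ colors, by \eqref{eq:omega} and (W3).
So does the move $\{2,3\}$, by (W3).
The move $\{3\}$ contributes only the trivial color.

If $q=2$, define a $3$-coloring $d'$ by letting $d'(w,x,\beta)$ be $d(x,\beta)$ when $w<x$, and the trivial color of $d$ otherwise.
Then $L_d(\sigma,\tau)=L_{d'}(0,\sigma,\tau)$, and this has already been bounded.
The case $q=1$ is Lemma \ref{lem:basic}(4).
\end{proof}

The lemma gives no bound for $(\rho,\rho,\rho)$. We deal with that triple by using the symmetry $E_{a,b}=E_{b,a}$.

\begin{Theorem}\label{thm:four}
If $n=4$, then $f$ has a rainbow set of type $\omega^\omega$.
\end{Theorem}
\begin{proof}
Define a graph $G$ on $\omega_1$ by joining $y$ and $y'$ if $(\rho,\rho,\rho)$ links $\{y\}$ to $\{y'\}$.
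If they are joined, then there are a move $I$ and an $h\geq1$ such that $(\rho,\rho,\rho)[I/\pi]$ links $\{y\}$ to $\{y'\}$ for $\WW_h$-almost all $\pi$.
For fixed $y$, $I$ and $h$, any finitely many such $y'$ are served by a single $\pi\in S_h$. So by Lemmas \ref{lem:root} and \ref{lem:count}, there are at most $kt'(h)$ of them.
Thus every vertex of $G$ has countably many neighbors, and the components of $G$ are countable.
Partition $\omega_1$ into countably many sets, each meeting every component at most once.
By (W2), the support of $\WW$-almost every $\pi$ meets every component at most once.

Let $M$ be a countable elementary submodel containing $f$, $\rho$ and $G$.
Choose successors $\pi_0,\pi_1,\dots\in M$ of $\rho$ so that:
\begin{enumerate}
\item each member of $\WW\cap M$ contains all but finitely many $\pi_j$;
\item $\supp\pi_j$ meets every component of $G$ at most once;
\item $\supp\pi_j$ lies above every component that meets $\supp\pi_i$ for some $i<j$.
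\end{enumerate}
After enumerating $\WW\cap M$, we have only finitely many members of $\WW\cap M$ to meet at each stage, so this is possible.
Put $\rho'=\langle\pi_j\rangle$.
By (1) the heights of the $\pi_j$ tend to infinity, so $\rho'$ has rank at least $\omega$.
By (2) and (3), no two points of $\supp\rho'$ are joined in $G$.
Each $\pi_j$ has countably many subblocks, so all of them belong to $M$.

Let $\vec\sigma'$ be a tuple of subblocks of $\rho'$, and let $\vec\sigma\in M$ be obtained from it by replacing $\rho'$ with $\rho$.
We claim that $L_d(\vec\sigma')=L_d(\vec\sigma)$ for every coloring $d\in M$.
This follows by induction on $\vec\sigma'$.
The two tuples have the same moves, and the inductive hypothesis applies directly to the moves not occupied by $\rho'$.
If $I$ is occupied by $\rho'$, then the function $\pi\mapsto L_d(\vec\sigma[I/\pi])$ belongs to $M$.
By (1), it takes its $\WW$-limit at all but finitely many $\pi_j$. By the inductive hypothesis, its value at $\pi_j$ is $L_d(\vec\sigma'[I/\pi_j])$. The claim follows.

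For finite $F\subseteq\supp\rho'$ we have $d_F\in M$.
Hence $(\rho',\rho',\rho')$ links no two singletons from $\supp\rho'$.
By Lemmas \ref{lem:root} and \ref{lem:count}, every other tuple of at most three subblocks of $\rho'$ links each $a\subseteq\supp\rho'$ to only finitely many $b\subseteq\supp\rho'$.
Lemma \ref{lem:select} now gives a rainbow set of type $\omega^\omega$.
\end{proof}

We now drop the assumption $\mathrm{MA}+\neg\mathrm{CH}$ and collect the results.

\begin{proof}[Proof of Theorems \ref{thm:triples} and \ref{thm:main}]
In a ccc extension satisfying $\mathrm{MA}+\neg\mathrm{CH}$, the relation $\omega_1\rb{\alpha}{n}{k}$ holds in the following cases: $n=3$ and $\alpha<\omega_1$, by Theorem \ref{thm:three}; $n=4$ and $\alpha\leq\omega^\omega$, by Theorem \ref{thm:four}; and $n\geq5$ and $\alpha<\omega^\omega$, by Corollary \ref{cor:finite}.
By Lemma \ref{lem:absolute}, it holds in the same cases in the ground model.

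The cases $n<3$ follow, because $\omega_1\rb{\alpha+1}{n+1}{k}$ implies $\omega_1\rb{\alpha}{n}{k}$. To see this, given $f$ on $[\omega_1]^n$, color $s\cup\{\beta\}$ by $(f(s),\beta)$ whenever $\max s<\beta$, and remove the maximum from a rainbow set of type $\alpha+1$.

In all remaining cases the relation fails by Theorem \ref{thm:negative}, since a $2$-bounded coloring is $k$-bounded for every $k\geq2$.
\end{proof}

\end{document}
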